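\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}

\title{Envy-Free Allocations for Monotone Valuations\\ Under Vanishing Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much randomness is needed before $m$ indivisible items can be divided among $n$ agents without envy. For general valuations, the known high-probability results randomize each agent's entire valuation, independently of the other agents. They do not apply when agents largely agree on which bundles are good.

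We show that a vanishing amount of independent taste suffices. An adversary gives each agent an arbitrary monotone valuation with marginal values at most $1$; these valuations may be identical, or related in any other way. Each agent's valuation is then perturbed by a randomly renamed additive function whose item values are spread over $[0,\sigma]$. We prove that an exactly envy-free allocation exists with probability $1-e^{-\Omega(m/n)}$ whenever $m\ge Cn\log n/\sigma$, with no divisibility assumption. For constant $\sigma$ this is the classical $n\log n$ bound for i.i.d.\ additive values, which therefore survives the addition of a worst-case non-additive component. At the other extreme, the perturbation may contribute only $O(\log n)$ to a bundle worth $m/n$. The noise level is optimal up to the factor $\log n$. For $m\ge Cn^3\log^2 n$ we remove this factor and show that the threshold is $\sigma=\Theta(n/m)$.
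\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided among a set $\agents$ of $n$ agents, where agent $i$ values a bundle $S$ at $v_i(S)$. The allocation $(A_1,\dots,A_n)$ is \emph{envy-free} (EF) if $v_i(A_i)\ge v_i(A_j)$ for all $i$ and $j$. Some instances have no such allocation, and a large literature asks whether these instances are exceptional.

For additive valuations with independent random item values, they are. Dickerson et al.~\cite{DGKPS14} proved that $m\in\Omega(n\log n)$ items suffice, and Manurangsi and Suksompong~\cite{MS20,MS21} located the threshold at $n\log n/\log\log n$. To go beyond additivity, Benad\`e, Halpern, Psomas and Verma~\cite{BHPV24} let an adversary choose the valuations and then rename the items at random, separately for each agent. Assuming that $n$ divides $m$, they obtained EF allocations for order-consistent valuations when $m\in\omega(n^2)$, and for two agents with arbitrary valuations. Manurangsi~\cite{Man26} recently extended the latter result to $n$ agents when $m\in\omega(n^{360})$.

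Independent renaming erases everything that the agents have in common. Yet heirs broadly agree on what the parts of an estate are worth, and on which parts belong together, and such agreement is a main source of envy. For additive valuations, the smoothed model of Bai et al.~\cite{BFGP22} keeps a worst-case instance intact and only perturbs it. Our goal is to determine how large this perturbation must be when the worst-case instance is not additive.

\subsection{Our Contribution}

\paragraph{Our model.}
Agent $i$'s valuation is
\[
v_i=b_i+w_i^{\pi_i}.
\]
The \emph{base valuation} $b_i$ is any monotone set function with marginal values at most $1$. It is never randomized. The \emph{perturbation} $w_i$ is a worst-case additive function with item values in $[0,\sigma]$, and $w_i^{\pi_i}$ is its random renaming, as in~\cite{BHPV24}. Renaming a constant list has no effect, so we require two random item values of $w_i$ to differ by at least $\gamma\sigma$ on average. Independent uniform noise on $[0,\sigma]$ is covered, with constant $\gamma$, and we treat $\gamma$ as a constant in this introduction.

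\paragraph{EF allocations under vanishing noise.}
Our main result, Theorem~\ref{thm:main}, states that an EF allocation exists with probability $1-e^{-\Omega(m/n)}$ as soon as
\[
m\ \ge\ C\,\frac{n\log n}{\sigma}.
\]
This holds for every $n$, whether or not $n$ divides $m$, and the base valuations may contain arbitrary complements and substitutes. Moreover, every agent prefers her own bundle by $\Omega(\sigma m/n)$. For constant $\sigma$, the number of items is optimal up to a factor $\log\log n$, already for $b_i=0$~\cite{MS20}.

The usual argument does not reach this range. If every item goes to the agent whose perturbation is highest on it, then each agent gains about $\sigma m/n$, while the base values of the bundles can differ by order $\sqrt{m/n}$. That rule therefore needs $\sigma$ of order at least $\sqrt{n/m}$. Envy-cycle elimination~\cite{LMMS04} keeps the base envy at most $1$, but it reassigns bundles, so a bundle chosen to suit one agent's perturbation may end up with another agent.

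We do most of the work before looking at the renamings. We construct a partition that is envy-free for the base valuations up to a constant, and whose bundles come in groups of two or three. Each group has a list of possible item swaps, and a large family of subsets of these swaps preserves near envy-freeness. By concentration of measure, this family almost contains the particular swaps that the perturbations call for.

The difficulty is to make the family large for \emph{every} agent. Specifying the partition takes $O(n\log m)$ bits, which can far exceed the size of a bundle, so a counting argument leaves some exceptional groups. We therefore create more bundles than agents, and use a fixed point argument to match every agent to a bundle that is not exceptional. The surplus bundles are broken up at the end. This requires all bundles to have comparable sizes, which we derive from an inequality comparing the values of random sets of different densities.

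\paragraph{The noise threshold.}
If $\sigma<n/m$, there are identical additive base valuations for which no outcome of the noise admits an EF allocation (Proposition~\ref{prop:lower}). Thus Theorem~\ref{thm:main} is optimal in $\sigma$ up to a factor $O(\log n)$, and up to a constant when $n$ is fixed. Theorem~\ref{thm:sharp} shows that $\sigma\ge Cn/m$ suffices for every $n$ once $m\ge Cn^3\log^2 n$. Both theorems also hold for chores. Our proofs establish existence; they do not give a polynomial-time algorithm.

\subsection{Related Work}

The closest works are~\cite{BFGP22} and~\cite{BHPV24,Man26}, and our model combines theirs. Bai et al.~\cite{BFGP22} add independent random boosts to worst-case additive valuations and give conditions under which EF allocations exist. We remove additivity of the base valuations, and make no attempt to optimize the case of rare boosts (small $\gamma$). The results of~\cite{BHPV24,Man26} are formally incomparable with ours. Their theorems for general valuations need neither monotonicity nor bounded marginals, but they need divisibility and a renaming of the entire valuation.

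Within the additive setting, Bai and G\"olz~\cite{BG22} handle independent agents with different distributions. Dang et al.~\cite{DHMPSV26} allow the agents' values for an item to be correlated, provided that items are independent and, essentially, no two agents are identical up to scaling.

Several of our techniques have precedents. Fixed points over the cuts of a line go back to envy-free cake cutting~\cite{Str80,Su99}, and such arguments have been adapted to indivisible items in~\cite{BCF22,DI26}. Finding a large subset of a cube by counting rounded values, and then applying isoperimetry, is in the spirit of the partial coloring method~\cite{Spe85}. Claim~\ref{claim:delete} is proved by Talagrand's induction method~\cite{Tal95}, and is a one-sided relative of his inequalities.

\section{Preliminaries}

Let $\agents=[n]$ with $n\ge2$, let $\items=[m]$, and write $q=m/n$, which need not be an integer. An \emph{allocation} is a partition of all of $\items$ into bundles $A_1,\dots,A_n$. Logarithms are natural unless a base is shown. For a permutation $\pi$ of $\items$, put $w^\pi(S)=w(\pi^{-1}(S))$.

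\begin{definition}[Smoothed instance]
Let $\sigma,\gamma\in(0,1]$. In a \emph{$(\sigma,\gamma)$-smoothed instance}, $v_i=b_i+w_i^{\pi_i}$ for every agent $i$, where
\begin{itemize}
\item $b_i(\emptyset)=0$ and $0\le b_i(S\cup\{g\})-b_i(S)\le1$ for all $S$ and $g$;
\item $w_i$ is additive with item values in $[0,\sigma]$, and the average of $|w_i(g)-w_i(g')|$ over pairs $g\ne g'$ is at least $\gamma\sigma$;
\item $\pi_1,\dots,\pi_n$ are independent, uniformly random permutations.
\end{itemize}
\end{definition}

Suppose instead that agent $i$'s noise values are i.i.d.\ on $[0,\sigma]$, and that two draws differ by at least $2\gamma\sigma$ in expectation. Conditioned on their multiset, these values are randomly renamed. The second condition fails with probability at most $e^{-\gamma^2m/2}$ per agent, by the bounded differences inequality~\cite{McD89}. So our results cover independent noise as well.

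Let $\mu_i=w_i(\items)/m$. Since $|a-a'|\le a+a'$ for nonnegative numbers, $\gamma\sigma/2\le\mu_i\le1$. We split $v_i=f_i+e_i$ into a deterministic part and a centered random part:
\[
f_i(S)=b_i(S)+\mu_i|S|,\qquad e_i(S)=w_i^{\pi_i}(S)-\mu_i|S|.
\]
Both $f_i$ and $v_i$ have marginal values in $[0,2]$. For a vector of \emph{thresholds} $u\in\mathcal U=\{0,1,\dots,4mn\}^n$, the \emph{top bid} for $S$ is
\[
h_u(S)=\max_{i\in\agents}\,\bigl(f_i(S)-u_i\bigr).
\]
The \emph{claimant} of $S$ is the agent of least index who attains this maximum.

Besides Chernoff bounds, we use three standard inequalities.
\begin{itemize}
\item[(F1)] \cite{Hoe63} A sum of $s$ values drawn without replacement from a list in $[0,\sigma]$ is more than $z$ from its mean with probability at most $2\exp(-2z^2/(s\sigma^2))$.
\item[(F2)] \cite{McD89} A martingale with $s$ steps, each of absolute value at most $a$, ends at least $z$ below its start with probability at most $\exp(-z^2/(2sa^2))$.
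\item[(F3)] \cite{Tal95} If $F\subseteq\{0,1\}^d$ has density $\delta$, then a uniform point is at Hamming distance at least $\rho$ from $F$ with probability at most $e^{-\rho^2/d}/\delta$.
\end{itemize}

\section{Envy-Freeness Under Vanishing Noise}

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds. In every $(\sigma,\gamma)$-smoothed instance with
\[
m\ \ge\ C\,\frac{n\log(n/\gamma)}{\gamma^3\sigma},
\]
with probability at least $1-\exp(-c\gamma^2m/n)$ there is an allocation satisfying
\begin{equation}\label{eq:goal}
v_i(A_i)\ \ge\ v_i(A_j)+\frac{\gamma\sigma m}{1000\,n}\qquad\text{for all } i\ne j.
\end{equation}
\end{theorem}

We state four lemmas and deduce the theorem from them. The lemmas are proved in Sections~\ref{sec:regular}--\ref{sec:noise}. Set
\[
t=\lfloor q/100\rfloor,\qquad \lambda=\gamma^2t/6144,\qquad K=\lceil6\log_2n\rceil+30.
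\]
All four lemmas assume that
\begin{equation}\label{eq:standing}
\lambda\ge100\log m.
\end{equation}
This implies $q\ge10^7\log m$, and hence $t\ge q/101$ and $2t+2\le q/48$.

\paragraph{Orderings.}
An \emph{ordering} places the items in positions $1,\dots,m$. It is \emph{regular} if it can be cut into $24n$ consecutive \emph{cells} with the following properties.
\begin{itemize}
\item[(R1)] Every cell has between $q/48$ and $q/12$ items.
\item[(R2)] Let $a\in\{2,50\}$, let $X$ be a union of $a$ consecutive cells, and let $Y$ be a union of $2a$ consecutive cells. For every agent $i$ there is $R\subseteq X$ with $|R|\le K$ and $b_i(X\setminus R)\le b_i(Y)$. In particular, $b_i(X)\le b_i(Y)+K$.
\end{itemize}

\begin{lemma}\label{lem:regular}
A uniformly random ordering is regular with probability at least $3/4$.
\end{lemma}

\paragraph{Layouts and swaps.}
Fix an integer $r$ with $0\le3r\le n$. We will form $k=n+3r$ bundles. A \emph{layout} consists of disjoint sets of positions $S_1,\dots,S_k$, called \emph{seeds}, and integer \emph{cuts} $0=c_0\le c_1\le\dots\le c_k=m'$, where $m'>0$ is the number of positions outside the seeds. List these $m'$ positions in increasing order. A \emph{stretch} is a set of consecutive entries of this list, and stretch $j$ consists of entries $c_{j-1}+1,\dots,c_j$. Let $P_j$ be the union of $S_j$ and stretch $j$. Given an ordering, $B_j$ denotes the set of items at the positions $P_j$. In the proof of Theorem~\ref{thm:main} all seeds are empty; nonempty seeds are used in Section~\ref{sec:threshold}.

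Partition $[k]$ once and for all into \emph{groups} of size two or three. Let $j^+$ be the successor of $j$ in a fixed cyclic order of its group. In a given layout, a group $G$ is \emph{large} if $|P_j|\ge2t+2$ for all $j\in G$. For such $j$, let $p_{j,1},\dots,p_{j,2t}$ be the first $2t$ positions of $P_j$ that are not endpoints of stretch $j$. The $t$ \emph{swaps controlled by $j$} exchange the items at positions $p_{j,a}$ and $p_{j^+,t+a}$, for $a=1,\dots,t$. No position occurs in two swaps. A vector $x\in\{0,1\}^{|G|t}$ selects a subset of the group's swaps, and $B_j^x$ denotes bundle $j$ after these swaps are made.

\begin{definition}[Rigid group]
Fix an ordering, a layout, thresholds $u\in\mathcal U$, and a large group $G$. For a map $\alpha:G\to\agents$, the \emph{$\alpha$-signature} of $x\in\{0,1\}^{|G|t}$ is
\[
\bigl(\lfloor h_u(B_j^x)\rfloor,\ \lfloor f_{\alpha(j)}(B_j^x)\rfloor\bigr)_{j\in G}.
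\]
The group is \emph{rigid} if, for some $\alpha$, the vectors with the same $\alpha$-signature as $0$ have density less than $e^{-\lambda}$. Groups that are not large are not rigid.
\end{definition}

The signature has at most six entries, because one top bid bounds the values of all $n$ agents for a bundle. This is why rigid groups are rare.

\begin{lemma}\label{lem:rigid}
Let $\mathcal L$ be a fixed family of layouts. For a uniformly random ordering, the probability that some layout in $\mathcal L$ and some $u\in\mathcal U$ give more than $r$ rigid groups is at most $|\mathcal L|\,m^{4n}e^{-(r+1)\lambda/2}$.
\end{lemma}

\begin{definition}[Near-equilibrium]
Fix an ordering and seeds. A \emph{near-equilibrium} consists of cuts $c(\theta)$ and thresholds $u(\theta)\in\mathcal U$ for $\theta\in[0,1)$, real numbers $H,\tau_1,\dots,\tau_n$, and an injection $\varphi:\agents\to[k]$. Writing $B_j(\theta)$ for the resulting bundles, we require:
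\begin{itemize}
\item[(E1)] $|c_j(\theta)-c_j(\theta')|\le1$ for all $j,\theta,\theta'$;
\item[(E2)] $|h_{u(\theta)}(B_j(\theta))-H|\le5$ and $|u_i(\theta)+H-\tau_i|\le1$ for all $i,j,\theta$;
\item[(E3)] $f_i(B_{\varphi(i)}(\theta))\ge\tau_i-10$ for all $i,\theta$;
\item[(E4)] for every $i$ there is a $\theta$ at which the group of $\varphi(i)$ is not rigid.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:fixed}
Fix an ordering and seeds, and suppose that
\begin{itemize}
\item[(i)] for all cuts and all $u\in\mathcal U$, at most $r$ groups are rigid;
\item[(ii)] under every $f_i$, the items of any seed are worth no more than the items of any stretch with at least $\lfloor m'/k\rfloor$ positions.
\end{itemize}
Then a near-equilibrium exists.
\end{lemma}

Nothing so far depends on the renamings. They enter only in the last lemma.

\begin{lemma}\label{lem:noise}
Suppose there is a near-equilibrium with $2t+2\le|B_j(\theta)|\le L$ for all $j$ and $\theta$, where $L\ge q$. Then, for an absolute constant $c_0>0$, with probability at least $1-6n^2\exp(-c_0\gamma^2q^2/L)$ there is an allocation with
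\[
v_i(A_i)-v_i(A_j)\ \ge\ \frac{\gamma\sigma t}{8}-26-2\left\lceil\frac{3rL}{n}\right\rceil\qquad\text{for all } i\ne j.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\gamma^2q\ge C\log(n/\gamma)$ and $\log m\le2\log(n/\gamma)+\log(\gamma^2q)$. Hence~\eqref{eq:standing} holds when $C$ is large. Put
\[
r=\left\lfloor\frac{16\,n\log m}{\lambda}\right\rfloor,
\]
so that $3r\le n$. There are at most $(m+1)^{2n}\le m^{3n}$ layouts with empty seeds. For this family, the bound in Lemma~\ref{lem:rigid} is at most $m^{7n}m^{-8n}<3/4$. By Lemma~\ref{lem:regular}, some regular ordering therefore satisfies hypothesis (i) of Lemma~\ref{lem:fixed}. Hypothesis (ii) is trivial for empty seeds. We obtain a near-equilibrium whose bundles are intervals of the ordering.

We claim that every $B_j(\theta)$ has between $q/48$ and $9q$ items. Fix $\theta$. Since $n\le k\le2n$, the shortest bundle $I$ has at most $q$ items and the longest bundle $J$ has at least $q/2$ items. If the claim fails, then (R1) leaves two cases.
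\begin{itemize}
\item If $|I|<q/48$, then $I$ contains no whole cell, so it lies within two consecutive cells. The bundle $J$ meets at least six cells, so it contains four consecutive cells.
\item If $|J|>9q$, then $J$ meets more than $108$ cells, so it contains $100$ consecutive cells. The bundle $I$ contains at most $48$ whole cells, so it lies within $50$ consecutive cells.
\end{itemize}
In both cases $|J|-|I|\ge q/4$, and (R2) gives $b_i(J)\ge b_i(I)-K$ for every $i$. For large $C$ it follows that
\[
f_i(J)-f_i(I)\ \ge\ \gamma\sigma q/8-K\ >\ 10\qquad\text{for every } i.
\]
Then $h_{u(\theta)}(J)>h_{u(\theta)}(I)+10$, contradicting (E2). This proves the claim.

Apply Lemma~\ref{lem:noise} with $L=9q$. For large $C$, its failure probability is at most $\exp(-c\gamma^2q)$. If $r=0$, the term $\lceil3rL/n\rceil$ vanishes. If $r\ge1$, this term is $O(\gamma^{-2}\log m)$. In that case also $\lambda\le16n\log m$, so $m=O(\gamma^{-2}n^2\log m)$ and $\log m=O(\log(n/\gamma))$. In either case every agent prefers her own bundle by at least
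\[
\frac{\gamma\sigma q}{808}-O\bigl(\gamma^{-2}\log(n/\gamma)\bigr),
\]
where the implied constant does not depend on $C$. Since $\gamma\sigma q\ge C\gamma^{-2}\log(n/\gamma)$, this is at least $\gamma\sigma q/1000$ for large $C$.
\end{proof}

\subsection{Comparing short and long intervals: The proof of Lemma~\ref{lem:regular}}\label{sec:regular}

A \emph{$p$-random set} contains each item independently with probability $p$. For a family $\mathcal D$ closed under taking subsets, let $d(X,\mathcal D)$ be the least number of items whose deletion puts $X$ in $\mathcal D$. We use the conventions $d(X,\emptyset)=\infty$ and $1/0=\infty$.

\begin{claim}\label{claim:delete}
Let $p\le1/2$, let $X$ be $p$-random and let $Y$ be $2p$-random. For every family $\mathcal D$ closed under taking subsets,
\[
\E\bigl[2^{d(X,\mathcal D)}\bigr]\le\frac1{\Pr[Y\in\mathcal D]}.
\]
\end{claim}

\begin{proof}
We use induction on the number of items; with no items the claim is immediate. Fix an item $g$. On the remaining items, define $\mathcal D_0=\{S:S\in\mathcal D\}$ and $\mathcal D_1=\{S:S\cup\{g\}\in\mathcal D\}$. Both are closed under taking subsets, and $\mathcal D_1\subseteq\mathcal D_0$. Let $a_\ell=\Pr[Y\setminus\{g\}\in\mathcal D_\ell]$. We may assume $a_0>0$. With $\beta=a_1/a_0\in[0,1]$,
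\[
\Pr[Y\in\mathcal D]=a_0\bigl(1-2p(1-\beta)\bigr).
\]
Write $X'=X\setminus\{g\}$. If $g\notin X$, then $d(X,\mathcal D)=d(X',\mathcal D_0)$. If $g\in X$, then $d(X,\mathcal D)=\min\{d(X',\mathcal D_1),\,1+d(X',\mathcal D_0)\}$. We have $\min\{1/\beta,2\}\le1+2(1-\beta)$, as one checks separately for $\beta\ge1/2$ and $\beta<1/2$. The induction hypothesis now gives
\[
\E\bigl[2^{d(X,\mathcal D)}\bigr]
\le\frac{1-p+p\min\{1/\beta,2\}}{a_0}
\le\frac{1+2p(1-\beta)}{a_0}
\le\frac1{a_0\bigl(1-2p(1-\beta)\bigr)}.\qedhere
\]
\end{proof}

To generate a uniformly random ordering, give the items independent uniform labels in $[0,1)$ and sort by label. Divide $[0,1)$ into $24n$ equal intervals, and let these define the cells. Each cell has expected size $q/24$. By Chernoff bounds and~\eqref{eq:standing}, (R1) fails with probability at most $48ne^{-q/192}<1/8$.

Fix $i$, $X$ and $Y$ as in (R2). Then $X$ is $p$-random and $Y$ is $2p$-random, for $p=a/(24n)$. We do not need them to be independent. Let $\eta=2^{-K/2}$, let $y$ be the least number with $\Pr[b_i(Y)\le y]\ge\eta$, and let $\mathcal D=\{S:b_i(S)\le y\}$. By the choice of $y$, we have $\Pr[b_i(Y)<y]<\eta$. By Claim~\ref{claim:delete} and Markov's inequality,
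\[
\Pr[d(X,\mathcal D)>K]\le2^{-K}/\eta=\eta.
\]
Outside these two events, some $R$ with $|R|\le K$ satisfies $b_i(X\setminus R)\le y\le b_i(Y)$. There are at most $2n(24n)^2$ choices of $(i,X,Y)$, and $\eta\le2^{-15}n^{-3}$. So (R2) fails with probability at most $2304/2^{15}<1/8$. \qed

\subsection{Few groups are rigid: The proof of Lemma~\ref{lem:rigid}}\label{sec:rigid}

Fix a layout and $u\in\mathcal U$. Call two orderings equivalent if one is obtained from the other by some of the swaps of the large groups. Condition on the equivalence class of the random ordering, and fix a representative of this class. The swaps involve disjoint positions. Hence the ordering is described by independent uniform vectors $x_G\in\{0,1\}^{|G|t}$, one for each large group $G$.

For each of the at most $n^3$ maps $\alpha$, the $\alpha$-signatures with respect to the representative partition the cube of $G$. Each entry of a signature takes at most $2m+1$ values, so there are at most $(2m+1)^6$ parts. The group $G$ is rigid exactly when, for some $\alpha$, the vector $x_G$ lies in a part of density less than $e^{-\lambda}$. This event depends only on $x_G$. By~\eqref{eq:standing}, its probability is at most
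\[
n^3(2m+1)^6e^{-\lambda}\le m^{15}e^{-\lambda}\le e^{-\lambda/2}.
\]
Thus any given $r+1$ groups are all rigid with probability at most $e^{-(r+1)\lambda/2}$. There are at most $n$ groups, so there are at most $2^n$ sets of groups. Since $2^n|\mathcal U|\le m^{4n}$, a union bound completes the proof. \qed

\subsection{Avoiding the rigid groups: The proof of Lemma~\ref{lem:fixed}}\label{sec:fixed}

We choose the cuts and the thresholds simultaneously. The cuts will equalize the top bids, and the thresholds will equalize the agents' claims on bundles outside rigid groups. Consider the product of simplices
\[
\Omega=\Bigl\{y\in\mathbb R_{\ge0}^k:\sum_jy_j=m'\Bigr\}\times\Bigl\{z\in\mathbb R_{\ge0}^n:\sum_iz_i=4mn\Bigr\}.
\]
For $(y,z)\in\Omega$ and $\theta\in[0,1)$, put
\[
c_j(\theta)=\lfloor y_1+\dots+y_j+\theta\rfloor,\qquad u_i(\theta)=\lfloor z_i+\theta\rfloor.
\]
These are valid cuts and thresholds, and (E1) holds. For any $\theta$ and $\theta'$, the bundles $B_j(\theta)$ and $B_j(\theta')$ differ in at most two items, and each threshold differs by at most one. So, as $\theta$ varies, $f_i(B_j(\theta))$ varies by at most $4$ and $h_{u(\theta)}(B_j(\theta))$ varies by at most $5$.

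Take $\theta$ uniformly at random, and define
\begin{align*}
H_j&=\E\bigl[h_{u(\theta)}(B_j(\theta))\bigr],\\
D_{ij}&=\Pr\bigl[\text{at $\theta$, agent $i$ is the claimant of $B_j(\theta)$ and the group of $j$ is not rigid}\bigr].
\end{align*}
Let $D_i=\sum_jD_{ij}$. These functions of $(y,z)$ are continuous, because a small change of $(y,z)$ changes the rounded cuts and thresholds only on a set of $\theta$ of small measure. By hypothesis (i), $\sum_iD_i\ge k-3r=n$. Also $\sum_iD_{ij}\le1$ for every $j$.

Map $(y,z)$ to the Euclidean projection onto $\Omega$ of the point $\bigl((y_j-H_j)_j,\,(z_i+D_i)_i\bigr)$. By Brouwer's theorem, this map has a fixed point. At that point, $y$ minimizes $\sum_jH_jy'_j$ over the first simplex and $z$ maximizes $\sum_iD_iz'_i$ over the second. That is,
\begin{equation}\label{eq:support}
y_j>0\ \Longrightarrow\ H_j=\min_\ell H_\ell,
\qquad\qquad
z_i>0\ \Longrightarrow\ D_i=\max_\ell D_\ell.
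\end{equation}

\emph{All $H_j$ are equal.} Choose $j^*$ with $y_{j^*}\ge m'/k$. Stretch $j^*$ has at least $\lfloor m'/k\rfloor$ positions for every $\theta$. If $y_j=0$, then $B_j(\theta)$ always consists of its seed alone. Hypothesis (ii) and monotonicity then give $H_j\le H_{j^*}$. By~\eqref{eq:support}, every $H_j$ equals the minimum, which we call $H$. Setting $\tau_i=z_i+H$ yields (E2).

\emph{Every $D_i$ is at least one.} Choose $i^*$ with $z_{i^*}\ge4m$. By~\eqref{eq:support}, $D_{i^*}=\max_\ell D_\ell\ge1$. Suppose $z_i=0$ for some $i$. For every $S$ and $\theta$ we would then have
\[
f_{i^*}(S)-u_{i^*}(\theta)\le2m-4m<0\le f_i(S)-u_i(\theta).
\]
So $i^*$ would never be a claimant, contradicting $D_{i^*}\ge1$. Hence every $z_i$ is positive, and~\eqref{eq:support} gives $D_i\ge1$ for all $i$.

The matrix $(D_{ij})$ has row sums at least one and column sums at most one. Any $s$ rows therefore have positive entries in at least $s$ columns. By Hall's theorem, there is an injection $\varphi$ with $D_{i\varphi(i)}>0$ for all $i$. This gives (E4). At a $\theta$ where $i$ is the claimant of $B_{\varphi(i)}(\theta)$, we have
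\[
f_i(B_{\varphi(i)}(\theta))\ge u_i(\theta)+H-5\ge\tau_i-6.
\]
Changing $\theta$ loses at most $4$, which gives (E3). \qed

\subsection{Using the noise: The proof of Lemma~\ref{lem:noise}}\label{sec:noise}

Call an index $j$ \emph{assigned} if $j=\varphi(i)$ for some $i$. Call a group \emph{active} if it contains an assigned index. By assumption, all groups are large at every $\theta$.

\paragraph{Swaps that preserve near envy-freeness.}
For each active group $G$, use (E4) to choose $\theta_G$ at which $G$ is not rigid. From now on, the swaps of $G$ are those defined by the layout at $\theta_G$. Choose $\alpha:G\to\agents$ with $\alpha(\varphi(i))=i$ whenever $\varphi(i)\in G$. Let $F_G$ be the set of vectors with the same $\alpha$-signature as $0$ at $\theta_G$. Its density is at least $e^{-\lambda}$. By (E2) and (E3), for $x\in F_G$ and $j\in G$,
\[
f_i(B_j^x(\theta_G))\le\tau_i+7\ \text{ for all } i,
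\qquad
f_i(B_j^x(\theta_G))\ge\tau_i-11\ \text{ if } j=\varphi(i).
\]

Different groups may have different $\theta_G$, so we transfer all the swaps to the layout at $\theta=0$. A swap position is not an endpoint of its stretch at $\theta_G$. By (E1), it therefore belongs to the same $P_j$ at every $\theta$. Consequently the swaps of different groups remain disjoint, and they affect only their own group's bundles.

For a tuple $x=(x_G)$ indexed by the active groups, let $Q_j(x)$ be the bundle $B_j(0)$ after the selected swaps. These bundles partition $\items$. For $j\in G$, the bundles $Q_j(x)$ and $B_j^{x_G}(\theta_G)$ differ in at most two items, so their values under any $f_i$ differ by at most $4$. Thus, if $x_G\in F_G$ for every active $G$,
\begin{equation}\label{eq:base}
f_i(Q_{\varphi(i)}(x))-f_i(Q_j(x))\ \ge\ (\tau_i-15)-(\tau_i+11)\ =\ -26
\end{equation}
for every agent $i$ and every assigned $j$. All of these objects are fixed before the renamings are drawn.

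\paragraph{The swaps that the agents want.}
We may assume $w_i(1)\le\dots\le w_i(m)$, since this does not change the distribution of $w_i^{\pi_i}$. Define a random tuple $x^*$ as follows. A swap controlled by $\varphi(i)$ would replace an item $g$ of her bundle by an item $g'$. Select it exactly when $\pi_i^{-1}(g')>\pi_i^{-1}(g)$, so that she keeps an item of larger $w_i^{\pi_i}$-value. Decide the remaining swaps of active groups by independent fair coins.

Exchanging $\pi_i^{-1}(g)$ and $\pi_i^{-1}(g')$ preserves the distribution of $\pi_i$ and flips just one coordinate of $x^*$. Hence $x^*$ is uniformly distributed. Let $\rho=\gamma t/32$. By (F3), $x^*_G$ is at distance at least $\rho$ from $F_G$ with probability at most
\[
e^{\lambda}e^{-\rho^2/(3t)}=e^{-\lambda}.
\]
So, except with probability $ne^{-\lambda}$, there is a tuple $\widehat x$ such that every $\widehat x_G$ lies in $F_G$ and is within distance $\rho$ of $x^*_G$.

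\paragraph{The gain from these swaps.}
Fix an agent $i$, and let
\[
\Delta_i=\frac12\sum_{\{g,g'\}}\bigl|w_i^{\pi_i}(g)-w_i^{\pi_i}(g')\bigr|,
\]
where the sum is over the $t$ swaps controlled by $\varphi(i)$. Then $\E[\Delta_i]\ge\gamma\sigma t/2$. Reveal $\pi_i^{-1}$ on these $2t$ items, one item at a time. Two outcomes of a step can be coupled so that the final permutations differ by a transposition, which changes $\Delta_i$ by at most $\sigma$. Applying (F2) to the Doob martingale gives
\[
\Pr[\Delta_i<\gamma\sigma t/4]\le\exp(-\gamma^2t/64).
\]

Let $x^0$ and $x^1$ be obtained from $x^*$ by setting all coordinates controlled by $\varphi(i)$ to $0$ and to $1$, respectively. The larger of two numbers is their average plus half their distance, and the smaller is their average minus half their distance. Therefore
\begin{equation}\label{eq:decomp}
e_i(Q_j(x^*))=\frac{e_i(Q_j(x^0))+e_i(Q_j(x^1))}2+
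\begin{cases}
\Delta_i&\text{if } j=\varphi(i),\\
-\Delta_i&\text{if } j=\varphi(i)^+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The sets $Q_j(x^0)$ and $Q_j(x^1)$ are independent of $\pi_i$ and have at most $L$ items. By (F1), each has $|e_i|\le\gamma\sigma t/32$ except with probability $2\exp(-\gamma^2t^2/(512L))$.

Take a union bound over the active groups, the agents $i$ and the assigned indices $j$. Since $t\ge q/101$ and $L\ge q$, all the estimates above hold except with probability $6n^2\exp(-c_0\gamma^2q^2/L)$. Assume that they do. Passing from $x^*$ to $\widehat x$ changes $e_i$ on any bundle by at most $\sigma\rho$. By~\eqref{eq:decomp}, for every assigned $j\ne\varphi(i)$,
\begin{equation}\label{eq:gain}
e_i(Q_{\varphi(i)}(\widehat x))-e_i(Q_j(\widehat x))
\ \ge\ \frac{\gamma\sigma t}4-2\cdot\frac{\gamma\sigma t}{32}-2\sigma\rho
\ =\ \frac{\gamma\sigma t}8.
\end{equation}

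\paragraph{Completing the allocation.}
Give $Q_{\varphi(i)}(\widehat x)$ to agent $i$. By~\eqref{eq:base} and~\eqref{eq:gain}, she prefers it to every other agent's bundle by at least $\gamma\sigma t/8-26$. The $3r$ unassigned bundles contain at most $3rL$ items. Distribute these so that nobody receives more than $\lceil3rL/n\rceil$ of them. No agent's value for her own bundle decreases, and her value for another bundle increases by at most $2\lceil3rL/n\rceil$. \qed

\section{The Noise Threshold}\label{sec:threshold}

We first observe that the total noise on a bundle must be able to make up for one item.

\begin{proposition}\label{prop:lower}
If $m\ge2$ and $\sigma<n/m$, then there are identical additive base valuations for which no perturbations with item values in $[0,\sigma]$ admit an EF allocation.
\end{proposition}

\begin{proof}
Let $T=\items$ if $n$ does not divide $m$, and otherwise let $T$ omit one item. Put $b_i(S)=|S\cap T|$. In any allocation, consider an agent who holds the fewest items of $T$. She holds at most $m/n$ items in total. Since $n$ does not divide $|T|$, another agent holds at least one more item of $T$. Her perturbation adds at most $\sigma m/n<1$ to her own bundle, so she envies that agent.
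\end{proof}

With enough items, this obstruction determines the threshold up to a constant that does not depend on $n$.

\begin{theorem}\label{thm:sharp}
For every $\gamma\in(0,1]$ there are $C,c>0$ such that the following holds. In every $(\sigma,\gamma)$-smoothed instance with $m\ge Cn^3\log^2n$ and $\sigma\ge Cn/m$, an allocation satisfying~\eqref{eq:goal} exists with probability at least $1-\exp(-cm/n^2)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} needed $\sigma q$ to exceed $\log n$ in two places: to absorb the unassigned bundles, and to rule out short bundles. With more items, no unassigned bundles are needed. We prevent short bundles by giving each bundle a seed from which a few items have been removed.

\begin{proof}
Take $r=0$, so that $k=n$. For large $C$, the assumption $q\ge Cn^2\log^2n$ makes $\lambda$ an arbitrarily large multiple of $n^2K\log m$. In particular,~\eqref{eq:standing} holds.

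Let $\mathcal L$ contain every layout whose seeds arise by cutting an initial segment of the positions into $n$ intervals and deleting at most $n^2K$ positions. Then $|\mathcal L|\le(m+1)^{2n+n^2K}$. By Lemmas~\ref{lem:regular} and~\ref{lem:rigid}, there is a regular ordering for which no layout in $\mathcal L$ has a rigid group, for any $u\in\mathcal U$.

We now choose the seeds. For each agent $i$, let $Y_i$ minimize $b_i$ among the unions of four consecutive cells. For each $j\le n$ and each $i$, apply (R2) to $Y_i$ and two consecutive cells that include cell $j$. By monotonicity, deleting at most $K$ items from cell $j$ brings its $b_i$-value to at most $b_i(Y_i)$. Make these deletions for all agents, and let $S_j$ be the remaining positions of cell $j$. Every layout with these seeds lies in $\mathcal L$, so hypothesis (i) of Lemma~\ref{lem:fixed} holds. Moreover,
\[
2t+2\ \le\ q/48-nK\ \le\ |S_j|\ \le\ q/12.
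\]

To check hypothesis (ii), note that $m'\ge11m/12$. A stretch with at least $\lfloor m'/n\rfloor$ positions includes at most $n^2K$ positions from the first $n$ cells. Its remaining positions are consecutive in the ordering, and there are at least $q/2$ of them. The stretch therefore contains four consecutive cells, so its $b_i$-value is at least that of any seed. It also has more items than any seed. Hence the same comparison holds for $f_i$.

Lemma~\ref{lem:fixed} now gives a near-equilibrium, and each of its bundles contains a seed. Apply Lemma~\ref{lem:noise} with $L=m$. For large $C$, the failure probability is at most $6n^2\exp(-c_0\gamma^2m/n^2)\le\exp(-cm/n^2)$. Since $\sigma q\ge C$, the margin is at least $\gamma\sigma q/808-26\ge\gamma\sigma q/1000$.
\end{proof}

\paragraph{Chores.}
Theorems~\ref{thm:main} and~\ref{thm:sharp} also hold for $v_i=-(b_i+w_i^{\pi_i})$, with the following changes. Use $-f_i$ and $-e_i$ in the top bids, the signatures, (E3) and Lemma~\ref{lem:noise}. Keep regularity and hypothesis (ii) in terms of the costs $b_i$ and $f_i$. A bare seed now has a top bid at least that of bundle $j^*$. So in Lemma~\ref{lem:fixed} we replace $y_j-H_j$ by $y_j+H_j$, and every $H_j$ equals the maximum. In the size argument the longer interval has the lower top bid, which again contradicts (E2). Each agent keeps the cheaper item of each swap. A leftover item costs its recipient at most $2$ and makes her bundle no more attractive to anyone else. All other steps are unchanged.

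\section{Conclusion}

Agents with general monotone valuations need very little independent taste in order to divide items without envy. When marginal values are at most one, it suffices that the independent part contributes $O(\log n)$ to a bundle, regardless of the size of the worst-case part or the agreement among the agents. With at least $Cn^3\log^2n$ items a constant contribution suffices, and this is necessary.

Three questions remain. First, our lower bounds are consistent with $m\in O(n\log n+n/\sigma)$ items being enough for all $n$ and $\sigma$, and we do not know whether they are. Second, we do not know whether the allocations can be found with polynomially many value queries. Both the fixed point and the search for a nearby point of $F_G$ stand in the way. Third, it would be interesting to allow non-monotone base valuations. Our proof uses monotonicity both to equalize the top bids and to control the sizes of the bundles.

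\end{document}
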